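\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Xc}{\mathcal X}
\newcommand{\Yc}{\mathcal Y}
\newcommand{\Rc}{\mathcal R}
\newcommand{\dft}{\mathfrak d}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Euler time discretization of fully coupled Forward-Backward SDEs and application to stochastic control}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study forward-backward stochastic differential equations whose forward diffusion coefficient depends on the martingale integrand $Z$. The coefficients are only Lipschitz, the dimensions are arbitrary and the diffusion may degenerate. Under a condition which contains the usual contraction and monotonicity conditions, we prove the $L^2$-regularity of $Z$ and the convergence of the Euler scheme with the optimal order $1/2$. The constant in the squared error is linear in the dimension of the state. We also treat systems with a regular decoupling field and McKean--Vlasov systems. The proof rests on a dual energy estimate for the derivative of the scheme.
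\end{abstract}

\noindent\textbf{MSC Classification:} 60H10, 65C30, 93E20.

\section{Introduction}

Coupled forward-backward stochastic differential equations (FBSDEs in short) are the optimality systems of stochastic control, of stochastic games and of their mean field versions. We consider
\begin{equation}\label{fbsde}
\left\{\begin{aligned}
X_t&=\xi+\int_0^t b(s,X_s,Y_s,Z_s)\,ds+\int_0^t\sigma(s,X_s,Y_s,Z_s)\,dW_s,\\
Y_t&=g(X_T)+\int_t^T f(s,X_s,Y_s,Z_s)\,ds-\int_t^T Z_s\,dW_s,
\end{aligned}\right.
\end{equation}
with $X$ in $\R^d$, $Y$ in $\R^k$ and $Z$ in $\R^{k\times m}$. The variable $Z$ enters $\sigma$ as soon as the control acts on the volatility. Well-posedness is known under a contraction condition (Pardoux and Tang \cite{PT}), under monotonicity conditions (Hu and Peng \cite{HP}, Peng and Wu \cite{PW}, Yong \cite{Yong}), and as long as a regular decoupling field exists (Ma, Wu, Zhang and Zhang \cite{MWZZ}, Fromm and Imkeller \cite{FI}).

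A first family of numerical methods is analytic. It starts from the relation $Y_t=u(t,X_t)$ and discretizes the equation for $u$; see Douglas, Ma and Protter \cite{DMP}, Delarue and Menozzi \cite{DM}, and Zhao, Fu and Zhou \cite{ZFZ}. The error analysis requires a smooth function $u$. When $\sigma$ depends on $Z$, this function solves a degenerate parabolic system coupled with the algebraic equation $z=\nabla u\,\sigma(t,x,u,z)$, and in general it is only Lipschitz.

The second family is probabilistic. For decoupled systems, Zhang \cite{Zhang} and Bouchard and Touzi \cite{BT} obtained the order $1/2$ for the Euler scheme. The essential input is Zhang's theorem: on a partition $\pi$, the squared $L^2$-distance from $Z$ to the adapted step processes is $O(|\pi|)$. Bender and Zhang \cite{BZ} allowed $b$ and $\sigma$ to depend on $Y$, and Han and Long \cite{HL} analyzed the deep BSDE method in that setting. Negyesi, Huang and Oosterlee \cite{NHO} admitted $Z$ in the drift. Reisinger, Stockinger and Zhang \cite{RSZ1} proved path regularity for coupled McKean--Vlasov systems. In these works $\sigma$ is free of $Z$. The closest result to ours is \cite{RSZ2}. There $\sigma$ may depend on $Z$, the Euler scheme is shown to be stable under a monotonicity condition, and its error is bounded in terms of the path regularity of the solution. To our knowledge, neither Zhang's theorem nor a rate of convergence has been established for \eqref{fbsde} with Lipschitz data and $\sigma$ depending on $Z$.

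In this paper we prove both. With $M_\xi:=1+E|\xi|^2$, the squared error of the Euler scheme and the squared distance from $Z$ to the step processes are at most
\[
C\,d\,|\pi|\,M_\xi ,
\]
where $C$ depends only on the structural constants and not on $d$, $k$, $m$. Under the monotonicity conditions there is no restriction on $T$ or on the size of the dependence of $\sigma$ on $Z$. As a consequence, step controls are optimal up to $O(|\pi|)$ in constrained linear-convex problems with controlled volatility. The orders in $|\pi|$ cannot be improved.

Our starting point is an idea of Bachouch, Ben Lasmar, Matoussi and Mnif \cite{BBMM}. They discretize backward doubly stochastic equations whose backward noise coefficient depends on $Z$. A contraction condition lets the energy of $Z$ absorb the quadratic variation of that noise. They use this absorption twice: in a one-step estimate for the scheme, and in the differentiated equation, where it leads to the regularity of $Z$. We apply the same plan to the forward noise, and we express the absorption through an indefinite quadratic form, in the manner of Yong's bridges \cite{Yong}.

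A further step is needed here. The noise coefficient of the tangent flow contains the derivative of $Z$ with respect to the state, which is unbounded. The absorption controls this derivative only along the tangent flow, and that flow may degenerate, so the usual argument based on its inverse is not available. We invert the energy instead of the flow. The trace of the inverse energy matrix is bounded, and its conditional increments control the derivative in all directions (Proposition \ref{dual}). This is a matrix analogue of the fact that a reverse H\"older inequality for a stochastic exponential implies a BMO bound \cite{Kaz}. Related bounds are known for the scalar characteristic equation of \cite{MWZZ} and for symmetric Riccati equations \cite{Tang}, and inverting a Riccati matrix is a familiar device \cite{KT}. Our results concern the time discretization only. We do not study the computation of the conditional expectations, and we do not know whether the factor $d$ is necessary.

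Section 2 contains the assumptions and the scheme. Section 3 bounds the error by a discrete regularity term, which is estimated in Section 4. Section 5 deals with decoupling fields, Section 6 with McKean--Vlasov systems, and Section 7 with stochastic control and optimality. Two technical lemmas are proved in the Appendix.

\section{Preliminaries and notations}

\subsection{The fully coupled Forward-Backward SDE}

Let $W$ be an $m$-dimensional Brownian motion. The filtration $(\Fc_t)$ is the completed filtration generated by $W$ and by a $\sigma$-field $\Fc_0$ independent of $W$, and $\xi\in L^2(\Fc_0)$. We write $|\cdot|$ for Euclidean and Frobenius norms, $*$ for transposition, and $z^j$ for the $j$-th column of $z$. We denote by $\mathbb B$ the space of progressively measurable triples $\Theta=(X,Y,Z)$, with $X$ and $Y$ continuous, such that
\[
\|\Theta\|^2:=E\sup_{t\le T}\big(|X_t|^2+|Y_t|^2\big)+E\int_0^T|Z_t|^2dt<\infty .
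\]
For $\theta=(x,y,z)$ and $\theta'=(x',y',z')$ we set $\delta\theta=\theta-\theta'$, $\delta b=b(t,\theta)-b(t,\theta')$, $\delta g=g(x)-g(x')$, and so on.

Let $q_t(x,y)$ be a quadratic form on $\R^d\times\R^k$, with bilinear form $q_t[\cdot,\cdot]$. For matrices with $m$ columns we put $q_t(\Sigma,z)=\sum_jq_t(\Sigma^j,z^j)$. The drift of $q_t(X_t,Y_t)$ when $dX=\beta\,dt+\Sigma\,dW$ and $dY=-\varphi\,dt+z\,dW$ is given by
\[
\Lc_t(\theta;\beta,\Sigma,\varphi):=\dot q_t(x,y)+2q_t[(x,y),(\beta,-\varphi)]+q_t(\Sigma,z).
\]

\noindent\textbf{Assumption (H1)} There is $K\ge1$ such that $|\delta g|\le K|\delta x|$, $|g(0)|\le K$ and, for $\psi=b,\sigma,f$,
\[
|\delta\psi|\le K|\delta\theta|,\qquad|\psi(t,0)|\le K,\qquad|\psi(t,\theta)-\psi(s,\theta)|\le K(1+|\theta|)|t-s|^{1/2}.
\]

\noindent\textbf{Assumption (H2)} There are $\nu\in(0,1]$ and a $C^2$ family $(q_t)_{t\le T}$, with $q_t,\dot q_t,\ddot q_t$ of operator norm at most $K$, such that for all $t,\theta,\theta'$:
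\begin{itemize}
\item[(i)] $q_t(x,0)\ge0$ and $q_t(0,y)\le-\nu|y|^2$;
\item[(ii)] $q_T(\delta x,\delta g)\ge\nu|\delta x|^2$;
\item[(iii)] $\Lc_t(\delta\theta;\delta b,\delta\sigma,\delta f)\le-\nu|\delta\theta|^2$.
\end{itemize}

Assumption (H2) is a strict form of the bridge condition of \cite{Yong}. The following lemma, proved in the Appendix, gives the standard cases. Let $L_\sigma$ be the Lipschitz constant of $\sigma$ in $z$. For $G\in\R^{k\times d}$, put
\[
\mathcal M:=\la G\delta b,\delta y\ra+\la G\delta\sigma,\delta z\ra-\la G\delta x,\delta f\ra .
\]

\begin{Lemma}\label{cases}
Assume {\rm(H1)}. Then {\rm(H2)} holds, after enlarging $K$, in each of the following cases.
\begin{itemize}
\item[(a)] $g$ is $L$-Lipschitz, $LL_\sigma<1$, and $T\le T_0(K,L,L_\sigma)$.
\item[(b)] For some $G$ and $\gamma>0$, we have $\mathcal M\le-\gamma|\delta x|^2$ and $\la G\delta x,\delta g\ra\ge\gamma|\delta x|^2$.
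\item[(c)] For some $G$ and $\gamma,K'>0$, we have $\mathcal M\le-\gamma\varrho^2$ and $\la G\delta x,\delta g\ra\ge0$, where $\varrho=\varrho(t,\theta,\theta')\ge0$ satisfies $|\delta b|+|\delta\sigma|\le K'(|\delta x|+\varrho)$.
\end{itemize}
\end{Lemma}

Case (b), and case (c) with $\varrho=|(\delta y,\delta z)|$, cover the conditions of \cite{HP,PW}.

\begin{Remark}\label{convex}
By (H2)(i), $\Lc_t$ is convex in $(\beta,\Sigma,\varphi)$ and $q_T(x,\cdot)$ is concave. Hence, for a fixed $q$, (H2) is preserved by convex combinations of the data $(b,\sigma,f,g)$ and by mollification in $\theta$.
\end{Remark}

The letter $C$ denotes constants that depend only on $K,\nu,T$. By (H2)(iii) and Young's inequality, for every $p=(\beta,\Sigma,\varphi)$,
\begin{equation}\label{absorb}
\Lc_t(\delta\theta;\delta b+\beta,\delta\sigma+\Sigma,\delta f+\varphi)\le-\tfrac{3\nu}4|\delta\theta|^2+C|p|^2 .
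\end{equation}

\subsection{Numerical scheme for the coupled system}

Let $\pi:0=t_0<\dots<t_N=T$ be any partition. Put $h_n=t_{n+1}-t_n$, $|\pi|=\max h_n$, $\Delta W_n=W_{t_{n+1}}-W_{t_n}$ and $E_n=E[\,\cdot\,|\Fc_{t_n}]$. With $\Theta_n=(X_n,Y_n,Z_n)$, the Euler scheme is $X_0=\xi$, $Y_N=g(X_N)$ and
\begin{equation}\label{scheme}
\left\{\begin{aligned}
X_{n+1}&=X_n+h_nb(t_n,\Theta_n)+\sigma(t_n,\Theta_n)\Delta W_n,\\
Y_n&=E_n[Y_{n+1}]+h_nf(t_n,\Theta_n),\\
h_nZ_n&=E_n[Y_{n+1}\Delta W_n^*].
\end{aligned}\right.
\end{equation}
It is solved by backward induction. Set $u_N=g$ and, given $u_{n+1}$,
\begin{gather*}
\Xc_n(\theta)=x+h_nb(t_n,\theta)+\sigma(t_n,\theta)\Delta W_n,\qquad \Yc_n(\theta)=y-h_nf(t_n,\theta)+z\Delta W_n,\\
\Rc_n(\theta)=u_{n+1}(\Xc_n(\theta))-\Yc_n(\theta).
\end{gather*}
Let $\Pi_n$ be the orthogonal projection in $L^2$ onto the affine functions of $\Delta W_n$. One step of the scheme is the finite-dimensional equation $\Pi_n\Rc_n(x,y,z)=0$ for $(y,z)$.

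\begin{Lemma}\label{onestep}
Assume {\rm(H1)--(H2)}. There is $h_0=h_0(K,\nu,T)\in(0,1]$ such that the following holds for $|\pi|\le h_0$. For each $x$, the equation $\Pi_n\Rc_n(x,y,z)=0$ has a unique solution $(u_n(x),v_n(x))$. Put $\theta_n(x)=(x,u_n(x),v_n(x))$. The scheme \eqref{scheme} has a unique adapted square integrable solution, given by $\Theta_n=\theta_n(X_n)$. Moreover:
\begin{itemize}
\item[(a)] $q_{t_n}(\delta x,\delta u_n)\ge\frac{\nu}{4K}|\delta x|^2$, $|\delta u_n|\le C|\delta x|$ and $h_n|\delta v_n|^2\le C|\delta x|^2$.
\item[(b)] For $\theta=\theta_n(x)$ and $\theta'=\theta_n(x')$,
\begin{equation}\label{star}
q_{t_n}(\delta x,\delta y)\ge E\,q_{t_{n+1}}(\delta\Xc_n,\delta\Yc_n+\delta\Rc_n)+\tfrac\nu2h_n|\delta\theta|^2+\nu E|\delta\Rc_n|^2 .
\end{equation}
\item[(c)] $|\theta_n(x)|\le C(1+|x|)$.
\item[(d)] If the data are $C^1$ in $\theta$, then $u_n$ and $v_n$ are $C^1$. In general, the functions $\theta_n^\varepsilon$ associated with mollified data converge uniformly to $\theta_n$ as $\varepsilon\to0$.
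\end{itemize}
\end{Lemma}

The proof is in the Appendix. It does not use the regularity in $t$ of the data. From (c), Doob's inequality and Gronwall's lemma, we get
\begin{equation}\label{moment}
E\max_{n<N}|\Theta_n|^2\le CM_\xi .
\end{equation}

We also need a continuous version of the scheme. Put $r_n:=\Rc_n(\Theta_n)$, so that $E_nr_n=0$ and $E_n[r_n\Delta W_n^*]=0$. By martingale representation there is a process $Z^\pi$ with $r_n=\int_{t_n}^{t_{n+1}}(Z^\pi_s-Z_n)dW_s$. On $[t_n,t_{n+1}]$ we set
\[
X^\pi_t=X_n+(t-t_n)b(t_n,\Theta_n)+\sigma(t_n,\Theta_n)(W_t-W_{t_n}),\qquad
Y^\pi_t=Y_n-(t-t_n)f(t_n,\Theta_n)+\int_{t_n}^tZ^\pi_sdW_s .
\]
Then $\Theta^\pi=(X^\pi,Y^\pi,Z^\pi)$ belongs to $\mathbb B$, and
\begin{equation}\label{regdef}
\mathrm{Reg}(\pi):=\sum_{n<N}E|r_n|^2=\sum_{n<N}E\int_{t_n}^{t_{n+1}}|Z^\pi_t-Z_n|^2dt .
\end{equation}

\section{The discrete time approximation error}

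Consider a triple $\Theta\in\mathbb B$ with $dX=\beta\,dt+\Sigma\,dW$ and $dY=-\varphi\,dt+Z\,dW$, where $\beta,\Sigma,\varphi$ are square integrable. Its \emph{defect} is
\[
\dft(\Theta):=E|Y_T-g(X_T)|^2+E\int_0^T\big(|\beta_t-b(t,\Theta_t)|^2+|\Sigma_t-\sigma(t,\Theta_t)|^2+|\varphi_t-f(t,\Theta_t)|^2\big)dt .
\]
If $\Theta$ solves \eqref{fbsde}, the squared error of the scheme is
\[
\mathrm{Error}(\pi):=E\max_{n\le N}\big(|X_{t_n}-X_n|^2+|Y_{t_n}-Y_n|^2\big)+\sum_{n<N}E\int_{t_n}^{t_{n+1}}|Z_t-Z_n|^2dt .
\]

\begin{Theorem}\label{upper}
Assume {\rm(H1)--(H2)} and $|\pi|\le h_0$. Then $\dft(\Theta^\pi)\le C(|\pi|M_\xi+\mathrm{Reg}(\pi))$. If \eqref{fbsde} has a solution in $\mathbb B$, the same bound holds for $\mathrm{Error}(\pi)$.
\end{Theorem}

The regularity term here is that of the scheme, and not that of the exact solution. We first prove a stability estimate of a classical type.

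\begin{Lemma}\label{stab}
Under {\rm(H1)--(H2)}, any two triples as above satisfy
\[
\|\Theta-\Theta'\|^2\le C\big(E|X_0-X_0'|^2+\dft(\Theta)+\dft(\Theta')\big).
\]
\end{Lemma}

\begin{proof}
Apply It\^o's formula to $q_t(\delta X_t,\delta Y_t)$. The stochastic integral is a martingale, since both triples lie in $\mathbb B$. By \eqref{absorb},
\[
Eq_T(\delta X_T,\delta Y_T)+\tfrac{3\nu}4E\int_0^T|\delta\Theta_t|^2dt\le Eq_0(\delta X_0,\delta Y_0)+C\big(\dft(\Theta)+\dft(\Theta')\big).
\]
By (H2)(ii) and Young's inequality, $q_T(\delta X_T,\delta Y_T)\ge-C|\delta Y_T-\delta g|^2$. By (H2)(i), $q_0(\delta X_0,\delta Y_0)\le C|\delta X_0|^2-\frac\nu2|\delta Y_0|^2$. This bounds $E|\delta Y_0|^2+E\int|\delta\Theta_t|^2dt$. The suprema are then estimated by Doob's inequality, reading both equations forward in time.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
By \eqref{moment}, for $t\in[t_n,t_{n+1}]$,
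\[
E|X^\pi_t-X_n|^2+E|Y^\pi_t-Y_n|^2\le C\big(|\pi|M_\xi+E|r_n|^2\big).
\]
Together with \eqref{regdef}, this gives $\sum_nE\int_{t_n}^{t_{n+1}}|\Theta^\pi_t-\Theta_n|^2dt\le C(|\pi|M_\xi+\mathrm{Reg}(\pi))$. Since $Y^\pi_T=g(X^\pi_T)$, the bound on the defect follows from (H1). Finally, Lemma \ref{stab} gives
\[
\mathrm{Error}(\pi)\le2\|\Theta-\Theta^\pi\|^2+2\,\mathrm{Reg}(\pi)\le C\,\dft(\Theta^\pi)+2\,\mathrm{Reg}(\pi).\qedhere
\]
\end{proof}

\section{Path regularity of the process $Z$}

We now estimate $\mathrm{Reg}(\pi)$. Throughout this section (H1)--(H2) hold, and $|\pi|\le h_0$ whenever the scheme is used. In Sections 4.1 and 4.2 the data are also assumed to be $C^1$ in $\theta$.

\subsection{Differentiation of the scheme}

Set $P_n=\nabla u_n(X_n)$ and $Q_n(e)=q_{t_n}(e,P_ne)$ for $e\in\R^d$. We identify quadratic forms with symmetric matrices. By Lemma \ref{onestep}(a),
\begin{equation}\label{Qbounds}
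|P_ne|\le C|e|,\qquad \tfrac{\nu}{4K}|e|^2\le Q_n(e)\le C|e|^2 .
\end{equation}
For $n<N$, let $\dot\theta=(e,P_ne,\dot z)$ be the derivative of $\theta_n$ at $X_n$ in the direction $e$. For $\psi=b,\sigma,f$, let $\dot\psi=\nabla_\theta\psi(t_n,\Theta_n)\dot\theta$, so that $|\dot\psi|\le K|\dot\theta|$. The derivatives of $\Xc_n\circ\theta_n$ and $\Rc_n\circ\theta_n$ in the direction $e$ are
\begin{equation}\label{Jrho}
J_ne=e+h_n\dot b+\dot\sigma\Delta W_n,\qquad
\rho_ne=P_{n+1}J_ne-\big(P_ne-h_n\dot f+\dot z\Delta W_n\big).
\end{equation}
We introduce the nonnegative $\Fc_{t_n}$-measurable quadratic form
\[
D_n(e):=h_n|\dot\theta|^2+E_n|\rho_ne|^2 .
\]
Here $E_n$ is integration in $\Delta W_n$ with $X_n$ frozen. The following inequalities therefore hold for all $e$ simultaneously.

\begin{Proposition}\label{lin}
For all $n<N$ and $e\in\R^d$,
\begin{align}
Q_n(e)&\ge E_n[Q_{n+1}(J_ne)]+\tfrac\nu2D_n(e),\label{energy}\\
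E_n|(P_{n+1}-P_n)e|^2&\le CD_n(e).\label{Pincr}
\end{align}
\end{Proposition}

\begin{proof}
Apply \eqref{star} to $x+\varepsilon e$ and $x$, divide by $\varepsilon^2$ and let $\varepsilon\to0$. By Lemma \ref{onestep}(a), the difference quotients are dominated by a multiple of $1+|\Delta W_n|$. The quotient of $\delta\Yc_n+\delta\Rc_n$ converges to the derivative of $u_{n+1}\circ\Xc_n\circ\theta_n$. Evaluating at $x=X_n$ gives \eqref{energy}. Next, by \eqref{Jrho},
\[
(P_{n+1}-P_n)e=\rho_ne-h_n\dot f+\dot z\Delta W_n-P_{n+1}\big(h_n\dot b+\dot\sigma\Delta W_n\big),
\]
and \eqref{Pincr} follows from \eqref{Qbounds}.
\end{proof}

\subsection{The dual energy estimate}

Iterating \eqref{energy} bounds $E\sum_nD_n(J_{n-1}\cdots J_0e)$. This does not control $D_n$ in the directions which the tangent flow has compressed. The next result controls all directions.

\begin{Proposition}\label{dual}
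For every $n<N$, almost surely,
\begin{equation}\label{bmo}
E_n\sum_{i=n}^{N-1}\tr D_i\le C\,d .
\end{equation}
\end{Proposition}

\begin{proof}
Let $R_n=Q_n^{-1}$. By \eqref{Qbounds}, $C^{-1}I\le R_n\le CI$. For all $w,p\in\R^d$,
\[
\la w,R_{n+1}w\ra\ge2\la w,p\ra-Q_{n+1}(p).
\]
Fix a unit vector $w$, and take $e=R_nw$ and $p=J_ne$. Then $E_np=e+h_n\dot b$, because the term $\dot\sigma\Delta W_n$ has conditional mean zero. Also $2\la w,e\ra-Q_n(e)=\la w,R_nw\ra$. Hence \eqref{energy} gives
\begin{align*}
E_n\la w,R_{n+1}w\ra&\ge2\la w,e\ra+2h_n\la w,\dot b\ra-Q_n(e)+\tfrac\nu2D_n(e)\\
&\ge\la w,R_nw\ra+\tfrac\nu2D_n(e)-2Kh_n|\dot\theta|\\
&\ge\la w,R_nw\ra+\tfrac\nu4D_n(R_nw)-\tfrac{4K^2}{\nu}h_n .
\end{align*}
In the last line we used Young's inequality and $h_n|\dot\theta|^2\le D_n(e)$. Now sum over an orthonormal basis. Since $D_n\ge0$, we have $\tr(R_nD_nR_n)\ge C^{-2}\tr D_n$. Therefore
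\[
\tr D_n\le C\big(E_n\tr R_{n+1}-\tr R_n+d\,h_n\big).
\]
The sum in \eqref{bmo} telescopes, and $0\le\tr R_i\le Cd$ for all $i$.
\end{proof}

\subsection{Path regularity}

\begin{Proposition}\label{reg}
Under {\rm(H1)--(H2)}, $\mathrm{Reg}(\pi)\le C\,d\,|\pi|\,M_\xi$. The regularity in $t$ of the data is not needed.
\end{Proposition}

\begin{proof}
Suppose first that the data are $C^1$, and write $\sigma_n=\sigma(t_n,\Theta_n)$. Given $\Fc_{t_n}$, the variable $r_n$ is the error in the best approximation of $u_{n+1}(X_{n+1})$ by affine functions of $\Delta W_n$. Thus $E_n|r_n|^2$ is at most the conditional variance of
\[
u_{n+1}(X_{n+1})-P_n\sigma_n\Delta W_n .
\]
The gradient of this expression with respect to $\Delta W_n$ is $(P_{n+1}-P_n)\sigma_n$. The Gaussian Poincar\'e inequality, and \eqref{Pincr} applied to each column of $\sigma_n$, yield
\[
E_n|r_n|^2\le h_nE_n|(P_{n+1}-P_n)\sigma_n|^2\le Ch_n|\sigma_n|^2\tr D_n .
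\]
Let $S_n=1+\max_{i\le n}|X_i|^2$ and $S_{-1}=0$. By Lemma \ref{onestep}(c), $|\sigma_n|^2\le CS_n$. The sequence $(S_n)$ is adapted and nondecreasing. Summation by parts, \eqref{bmo} and \eqref{moment} give
\[
E\sum_{n<N}S_n\tr D_n=E\sum_{i<N}(S_i-S_{i-1})\,E_i\sum_{n=i}^{N-1}\tr D_n\le C\,d\,ES_{N-1}\le C\,d\,M_\xi .
\]
This proves the claim for $C^1$ data.

In general we mollify the data in $\theta$. By Remark \ref{convex}, the mollified data satisfy (H2), and (H1) with $2K$. Fix $\pi$. Lemma \ref{onestep}(a),(d) and forward induction show that $X_n^\varepsilon\to X_n$, $\Theta_n^\varepsilon\to\Theta_n$ and $r_n^\varepsilon\to r_n$ in $L^2$. The bound passes to the limit.
\end{proof}

\subsection{Application to the convergence of the scheme}

For a square integrable adapted process $V$, let $\bar V_t=h_n^{-1}E_n\int_{t_n}^{t_{n+1}}V_sds$ on $[t_n,t_{n+1})$. This is the orthogonal projection of $V$ onto the adapted step processes.

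\begin{Theorem}\label{main}
Assume {\rm(H1)--(H2)}. Then \eqref{fbsde} has a unique solution $\Theta\in\mathbb B$. It satisfies $\|\Theta\|^2\le CM_\xi$ and $|Z_t|\le C(1+|X_t|)$, $dt\otimes dP$-a.e. For $|\pi|\le h_0$,
\begin{equation}\label{rate}
\mathrm{Error}(\pi)\le C\,d\,|\pi|\,M_\xi ,
\end{equation}
and for every partition $\pi$,
\begin{equation}\label{zhang}
E\int_0^T|Z_t-\bar Z_t|^2dt\le C\,d\,|\pi|\,M_\xi .
\end{equation}
The constant $C$ depends only on $K$, $\nu$ and $T$.
\end{Theorem}

\begin{proof}
\textbf{First step.} By Theorem \ref{upper} and Proposition \ref{reg}, $\dft(\Theta^\pi)\le Cd|\pi|M_\xi$. By Lemma \ref{stab}, $\Theta^\pi$ is a Cauchy family in $\mathbb B$ as $|\pi|\to0$. Its limit solves \eqref{fbsde}, because the data are Lipschitz. Lemma \ref{stab} also gives uniqueness. Comparison with the zero triple gives the bound on $\|\Theta\|$.

\textbf{Second step.} Estimate \eqref{rate} follows from Theorem \ref{upper} and Proposition \ref{reg}. It allows us to pass to the limit in $|Z_n|\le C(1+|X_n|)$. For $|\pi|\le h_0$, estimate \eqref{zhang} follows from \eqref{rate}, since $\bar Z$ is the best adapted step approximation of $Z$. For $|\pi|>h_0$, it follows from the bound on $\|\Theta\|$.
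\end{proof}

\section{Numerical scheme in the presence of a decoupling field}

A well-posed system need not satisfy (H2) on the whole interval. The following assumption describes the framework of \cite{MWZZ,FI}.

\medskip
\noindent\textbf{Assumption (H3)} There is $u:[0,T]\times\R^d\to\R^k$ with $u(T,\cdot)=g$ and $|u(t,0)|\le K$, which is $L$-Lipschitz in $x$, with $LL_\sigma<1$. There is $\tau>0$ such that, for $0<t-s\le\tau$, every square integrable solution on $[s,t]$ with terminal condition $Y_t=u(t,X_t)$ satisfies $Y_s=u(s,X_s)$.

\medskip
In this section the constants may also depend on $L$, $L_\sigma$ and $\tau$. We use the least-squares form of the Euler scheme \cite{CZ}, which underlies the deep BSDE method \cite{HL}. Given $y\in L^2(\Fc_0)$ and $\zeta_n\in L^2(\Fc_{t_n})$, put $\hat X_0=\xi$, $\hat Y_0=y$ and
\[
\hat X_{n+1}=\Xc_n(\hat X_n,\hat Y_n,\zeta_n),\qquad\hat Y_{n+1}=\Yc_n(\hat X_n,\hat Y_n,\zeta_n),\qquad\Lambda(y,\zeta):=E|\hat Y_N-g(\hat X_N)|^2 .
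\]
Define $\mathrm{Error}(y,\zeta)$ like $\mathrm{Error}(\pi)$, with $(\hat X_n,\hat Y_n,\zeta_n)$ in place of $\Theta_n$.

\begin{Theorem}\label{field}
Assume {\rm(H1)}, and either {\rm(H2)} or {\rm(H3)}. Then \eqref{fbsde} has a unique solution in $\mathbb B$, and \eqref{zhang} holds. Moreover, for $|\pi|$ small enough and all $(y,\zeta)$,
\[
\mathrm{Error}(y,\zeta)\le C\big(\Lambda(y,\zeta)+|\pi|M_\xi\big),\qquad\inf_{y,\zeta}\Lambda(y,\zeta)\le C\,d\,|\pi|\,M_\xi .
\]
\end{Theorem}

\begin{proof}
\textbf{First step.} Assume (H3). Take $T_i=iT/I$ with $T/I\le T_0\wedge\tau$. By Lemma \ref{cases}(a), the system on $[T_i,T_{i+1}]$ with terminal function $u(T_{i+1},\cdot)$ satisfies (H2). We solve these systems successively by Theorem \ref{main}, with initial $\sigma$-field $\Fc_{T_i}$. By (H3) the values of $Y$ match at the points $T_i$. We obtain a solution $\Theta$ with $\|\Theta\|^2\le CM_\xi$ and $E|Z_t|^2\le CM_\xi$ for a.e.\ $t$. Apply \eqref{zhang} on each piece. At most $I$ intervals of $\pi$ contain some $T_i$ in their interior, and each contributes at most $C|\pi|M_\xi$. So \eqref{zhang} holds on $[0,T]$.

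\textbf{Second step.} We claim that every triple $\hat\Theta$ with $\hat X_0=\xi$ satisfies
\begin{equation}\label{stab3}
\|\hat\Theta-\Theta\|^2\le C\,\dft(\hat\Theta).
\end{equation}
Under (H2) this is Lemma \ref{stab}. Under (H3), let $e_i=E|\hat Y_{T_i}-u(T_i,\hat X_{T_i})|^2$, so that $e_I\le\dft(\hat\Theta)$. On $[T_i,T_{i+1}]$, compare $\hat\Theta$ with the solution started from $\hat X_{T_i}$. Lemma \ref{stab} gives $e_i\le C(e_{i+1}+\dft(\hat\Theta))$, hence $e_i\le C\dft(\hat\Theta)$ for all $i$. Comparing $\hat\Theta$ with $\Theta$ on the successive pieces now gives \eqref{stab3}. Uniqueness follows.

\textbf{Third step.} Let $\hat\Theta$ be the continuous Euler interpolation of $(\hat X_n,\hat Y_n)$, with $\hat Z=\zeta_n$ on $[t_n,t_{n+1})$. By (H1),
\[
\dft(\hat\Theta)\le\Lambda+C|\pi|\big(1+\|\hat\Theta\|^2\big)\le\Lambda+C|\pi|\big(M_\xi+\|\hat\Theta-\Theta\|^2\big).
\]
For small $|\pi|$, the last term is absorbed by the left side of \eqref{stab3}. This proves the first inequality. For the second, take $y=Y_0$ and $\zeta_n=\bar Z_{t_n}$. Then $(X,Y)$ and $(\hat X,\hat Y)$ solve forward equations with the same initial value, and Gronwall's lemma gives
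\[
E|X_T-\hat X_N|^2+E|Y_T-\hat Y_N|^2\le C|\pi|M_\xi+CE\int_0^T|Z_t-\bar Z_t|^2dt .
\]
We conclude by \eqref{zhang} and $Y_T=g(X_T)$.
\end{proof}

\section{Numerical scheme for McKean--Vlasov systems}

We now let $b,\sigma,f$ depend also on the law of $\Theta_t$, including that of $Z_t$, and we let $g$ depend on the law of $X_T$. In \eqref{scheme} we use the laws of $\Theta_n$ and $X_N$. Let $\mathcal W_2$ be the Wasserstein distance and $\delta_0$ the Dirac mass at the origin.

\medskip
\noindent\textbf{Assumption (H4)} Assumption (H1) holds with $\mathcal W_2(\mu,\mu')$ added to $|\delta\theta|$ and to $|\delta x|$, with $\mathcal W_2(\mu,\delta_0)$ added to $|\theta|$, and with $(0,\delta_0)$ as origin. There is a family $(q_t)$ as in (H2) which satisfies (i). Conditions (ii) and (iii) hold in expectation for all pairs of square integrable random variables, each coefficient being evaluated at the variable and at its law.

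\medskip
The proof of Lemma \ref{cases} applies in expectation, so (H4) contains the mean field versions of the cases listed there.

\begin{Theorem}\label{mkv}
Under {\rm(H4)}, the McKean--Vlasov system has a unique solution in $\mathbb B$. For $|\pi|$ small enough, its Euler scheme has a unique square integrable solution. The estimates \eqref{rate} and \eqref{zhang} hold.
\end{Theorem}

\begin{proof}
\textbf{First step: stability.} Lemma \ref{stab} used (H2)(ii),(iii) only in expectation, so it remains valid. For its discrete analogue, add square integrable adapted terms $p_n=(\beta_n,\Sigma_n,\varphi_n)$ to $(b,\sigma,f)$ in \eqref{scheme}, and add $\chi\in L^2(\Fc_T)$ to $g$. Consider two solutions of such perturbed schemes. Let $r_n$ be the part of $Y_{n+1}$ which is conditionally orthogonal to $1$ and $\Delta W_n$. Inequality \eqref{discrete} of the Appendix holds in expectation and gives
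\[
Eq_{t_{n+1}}(\delta X_{n+1},\delta Y_{n+1})\le Eq_{t_n}(\delta X_n,\delta Y_n)-\tfrac\nu2h_nE|\delta\Theta_n|^2-\nu E|\delta r_n|^2+Ch_nE|\delta p_n|^2 .
\]
Summing, and concluding as in Lemma \ref{stab}, we obtain
\begin{equation}\label{dstab}
\max_nE\big(|\delta X_n|^2+|\delta Y_n|^2\big)+\sum_nh_nE|\delta Z_n|^2\le C\Big(E|\delta X_0|^2+E|\delta\chi|^2+\sum_nh_nE|\delta p_n|^2\Big).
\end{equation}

\textbf{Second step: solvability of the scheme.} We use the method of continuation \cite{HP,Yong}. Adding a small multiple of $|x|^2$ to $q$ preserves (H4), up to a change of constants. After doing so, completing the square gives $q_t(x,y)=a_t(x)-c_t(y-G_tx)$, with $a_t$ and $c_t$ uniformly positive definite. Consider the linear data
\[
b^0=-\kappa x,\qquad\sigma^0=0,\qquad f^0=(\kappa G_t-\dot G_t)x-\kappa(y-G_tx),\qquad g^0=G_Tx .
\]
For these data,
\[
\Lc_t=(\dot a_t-2\kappa a_t)(x)-(\dot c_t+2\kappa c_t)(y-G_tx)-\sum_jc_t(z^j),
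\]
so they satisfy (H2) when $\kappa$ is large. Their scheme is decoupled, and it is solvable for all $(p,\chi)$.

By Remark \ref{convex}, \eqref{dstab} holds uniformly for the data $\lambda\psi+(1-\lambda)\psi^0$, $\lambda\in[0,1]$, where $\psi=b,\sigma,f,g$. Suppose the scheme is solvable at $\lambda$ for all $(p,\chi)$. Treat $\eta(\psi-\psi^0)$, evaluated at a given sequence, as an additional perturbation. By \eqref{dstab}, the resulting map is a contraction for the norm $(\sum_nh_nE|\Theta_n|^2+E|X_N|^2)^{1/2}$, provided $\eta$ is below a threshold independent of $\lambda$. So the scheme is solvable at $\lambda+\eta$, and finitely many steps reach $\lambda=1$. Uniqueness follows from \eqref{dstab}.

\textbf{Third step: freezing the laws.} For each fixed law $\mu$, the data satisfy (H2). To see this, take two random variables which equal $\theta$ and $\theta'$ on an event of probability $\varepsilon$. Off this event, let them coincide and have conditional law $\mu$. There the integrand in (iii) is $q_t(\delta\sigma,0)\ge0$, and the integrand in (ii) is $q_T(0,\delta g)\le0$. Both can be dropped. Divide by $\varepsilon$ and let $\varepsilon\to0$.

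Hence $(\Theta_n)$ is the solution of Lemma \ref{onestep} for the data frozen at the laws of $\Theta_n$ and $X_N$. In particular it satisfies \eqref{cone} of the Appendix, whose proof does not use the size of the data at the origin. Take expectations in \eqref{cone}, and apply (H4) to $\Theta_n$ and $(X_n,Y_n,0)$. The computation following \eqref{cone} gives
\[
E|Z_n|^2\le C\big(1+E|X_n|^2+E|Y_n|^2\big)\le CM_\xi .
\]
The last inequality is \eqref{dstab}, applied with the zero sequence. The frozen data are thus bounded by $CM_\xi^{1/2}$ at $\theta=0$. Divide the unknowns, the data and $\xi$ by $M_\xi^{1/2}$. This preserves the Lipschitz constants and (H2), so Proposition \ref{reg} gives $\mathrm{Reg}(\pi)\le Cd|\pi|M_\xi$.

Since $\mathcal W_2$ is bounded by the $L^2$-distance, the proof of Theorem \ref{upper} is unchanged. Existence, uniqueness, \eqref{rate} and \eqref{zhang} follow as in Theorem \ref{main}.
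\end{proof}

\section{Application to stochastic control and examples}

\subsection{Linear-convex problems with controlled volatility}

Let $U$ be a nonempty closed convex subset of a Euclidean space. We minimize, over $U$-valued square integrable progressive controls $\alpha$, the cost
\[
\mathcal J(\alpha)=E\Big[\int_0^T\ell(X_t,\alpha_t)dt+\Psi(X_T)\Big],
\]
where $X_0=\xi$ and
\[
dX=(a_0+A_0X+B_0\alpha)\,dt+\sum_{j=1}^m(a_j+A_jX+B_j\alpha)\,dW^j .
\]
We assume that $\ell$ and $\Psi$ have Lipschitz gradients, and that $\Psi$ and $\ell(x,\alpha)-\gamma|\alpha|^2$ are convex for some $\gamma>0$. Put $\mathcal B(y,z)=B_0^*y+\sum_{j\ge1}B_j^*z^j$. Let $\hat\alpha(\theta)$ be the minimizer over $U$ of $\la\mathcal B(y,z),\alpha\ra+\ell(x,\alpha)$. It is Lipschitz in $\theta$, by strong convexity. The Pontryagin system is \eqref{fbsde} with $\alpha=\hat\alpha(\theta)$ in the dynamics, $g=\nabla\Psi$, and
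\[
f=A_0^*y+\sum_{j\ge1}A_j^*z^j+\nabla_x\ell(x,\hat\alpha(\theta)).
\]

\begin{Theorem}\label{control}
This system satisfies {\rm(H1)--(H2)}, and $\alpha^\star_t=\hat\alpha(\Theta_t)$ is optimal. For $|\pi|\le h_0$, with $C$ depending on the data of the problem,
\[
\sum_nE\int_{t_n}^{t_{n+1}}|\alpha^\star_t-\hat\alpha(\Theta_n)|^2dt\le C|\pi|M_\xi,\qquad
0\le\mathcal J(\bar\alpha^\star)-\mathcal J(\alpha^\star)\le C|\pi|M_\xi .
\]
\end{Theorem}

\begin{proof}
Adding the first order conditions at $\theta$ and $\theta'$ gives $\la\delta\mathcal B+\delta\nabla_\alpha\ell,\delta\hat\alpha\ra\le0$. Thus, with $G=I$,
\[
\mathcal M=\la\delta\mathcal B,\delta\hat\alpha\ra-\la\delta\nabla_x\ell,\delta x\ra\le-2\gamma|\delta\hat\alpha|^2 .
\]
Lemma \ref{cases}(c) applies with $\varrho=|\delta\hat\alpha|$. The first estimate then follows from \eqref{rate}.

Let $\Gamma_t=\mathcal B(Y_t,Z_t)+\nabla_\alpha\ell(X_t,\alpha^\star_t)$, and let $X^\alpha$ be the state associated with a control $\alpha$. Apply It\^o's formula to $\la Y,X^\alpha-X\ra$. By convexity and the Lipschitz continuity of the gradients,
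\begin{equation}\label{expand}
\gamma E\int_0^T|\alpha-\alpha^\star|^2dt\le\mathcal J(\alpha)-\mathcal J(\alpha^\star)-E\int_0^T\la\Gamma,\alpha-\alpha^\star\ra dt\le CE\int_0^T|\alpha-\alpha^\star|^2dt .
\end{equation}
The first order condition gives $\la\Gamma,\alpha-\alpha^\star\ra\ge0$, so $\alpha^\star$ is optimal. The step control $\bar\alpha^\star$ takes values in $U$. By orthogonality,
\[
E\int_0^T\la\Gamma,\bar\alpha^\star-\alpha^\star\ra dt=E\int_0^T\la\Gamma-\bar\Gamma,\bar\alpha^\star-\alpha^\star\ra dt .
\]
Both $\Gamma$ and $\alpha^\star$ are Lipschitz functions of $\Theta$. By \eqref{zhang}, and the elementary corresponding bound for $X$ and $Y$, their squared distances to $\bar\Gamma$ and $\bar\alpha^\star$ are at most $C|\pi|M_\xi$. The second estimate follows from \eqref{expand}.
\end{proof}

First order convergence of the value is obtained in \cite{JPR,RSTZ} under smoothness assumptions on the value function of the discretized problem. Theorem \ref{control} uses convexity instead.

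\subsection{Examples}

\subsubsection{Optimality of the orders}
Take $dX=(X+\alpha)dW$, $\xi=1$, $U=\R$, $\ell=\alpha^2/(2\lambda)$ and $\Psi=x^2/2$, with any $\lambda>0$. The Pontryagin system is
\[
dX=(X-\lambda Z)\,dW,\qquad dY=-Z\,dt+Z\,dW,\qquad Y_T=X_T .
\]
Let $p\ge1$ solve $\dot p=-p/(1+\lambda p)$ with $p(T)=1$. Then $Y=pX$, $Z=pX/(1+\lambda p)$ and $dX=X\,dW/(1+\lambda p)$. Hence there is $c>0$ such that $E|Z_t-\zeta|^2\ge c(t-t_n)$ for $t\ge t_n$ and every $\Fc_{t_n}$-measurable $\zeta$. On a uniform partition, every adapted step process is therefore at squared distance at least $cT|\pi|/2$ from $Z$. So the order in \eqref{rate} and \eqref{zhang} is optimal. Since $\alpha^\star=-\lambda Z$, \eqref{expand} shows that the orders in Theorem \ref{control} are optimal too.

\subsubsection{The critical case}
Take $b=f=0$, $\sigma=z$ and $g(x)=x$, so that $LL_\sigma=1$. Every square integrable $Z$ gives a solution, with $X=Y=\xi+\int Z\,dW$. Thus \eqref{zhang} fails if the strict inequality in Lemma \ref{cases}(a) is relaxed.

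\section{Appendix}

\subsection{Proof of Lemma \ref{cases}}

(a) Choose $\lambda>L^2$ with $\lambda L_\sigma^2<1$. Then choose $\eta\in(0,1)$ such that
\[
\omega:=1-\eta-(\lambda+\eta)(1+\eta)L_\sigma^2>0 .
\]
Set $q_t=(\lambda+\kappa(T-t))|x|^2-(1-\kappa(T-t))|y|^2$, with $\kappa T\le\eta$. Conditions (i) and (ii) are clear. Young's inequality gives $|\delta\sigma|^2\le(1+\eta)L_\sigma^2|\delta z|^2+C_\eta|(\delta x,\delta y)|^2$. As in \cite{BBMM}, the first term is absorbed by the energy of $\delta z$. Applying Young's inequality to the drift terms as well, we find
\[
\Lc_t\le-(\kappa-C')|(\delta x,\delta y)|^2-\tfrac\omega2|\delta z|^2 ,
\]
with $C'$ independent of $\kappa$. Take $\kappa=C'+1$ and $T_0=\eta/\kappa$.

(b), (c) The operator $\Lc_t$ is linear in $q$. For $q^0=\la Gx,y\ra$ it equals $\mathcal M$. For $q^1=-e^{\kappa t}|y|^2$ and $\kappa$ large, it is at most
\[
e^{\kappa t}\big(|\delta x|^2-|\delta y|^2-\tfrac12|\delta z|^2\big).
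\]
In case (b), take $q=q^0+\varepsilon q^1$ with $\varepsilon$ small. In case (c), for $q^2=e^{-\kappa t}|x|^2$ and $\kappa$ large, $\Lc_t$ is at most $e^{-\kappa t}(-|\delta x|^2+C'\varrho^2)$. Take $q=q^0+\varepsilon q^2+\varepsilon^2q^1$ with $\varepsilon$ small. In both cases (i) is clear, (ii) follows from $|\delta g|\le K|\delta x|$, and (iii) follows by adding the bounds above. \qed

\subsection{Proof of Lemma \ref{onestep}}

We write $h=h_n$ and $q_n=q_{t_n}$, and we drop the index of $\Xc$, $\Yc$, $\Rc$, $\Pi$ and $\Delta W$.

\textbf{First step: one time step.} For any $\theta$ and $p=(\beta,\Sigma,\varphi)$,
\begin{align*}
Eq_{n+1}(x+h\beta+\Sigma\Delta W,\,y-h\varphi+z\Delta W)&=q_{n+1}(x+h\beta,y-h\varphi)+hq_{n+1}(\Sigma,z)\\
&\le q_n(x,y)+h\Lc_{t_n}(\theta;p)+Ch^2(|\theta|^2+|p|^2).
\end{align*}
Combining this with \eqref{absorb}, we get for $h\le h_0$
\begin{equation}\label{discrete}
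Eq_{n+1}(\delta\Xc+h\beta+\Sigma\Delta W,\,\delta\Yc-h\varphi)\le q_n(\delta x,\delta y)-\tfrac\nu2h|\delta\theta|^2+Ch|p|^2 .
\end{equation}
We choose $h_0$ so that all the estimates of this proof also hold with $2K$ in place of $K$.

\textbf{Second step: backward induction.} Let $c=\nu/(4K)$. Suppose that $q_{n+1}(\delta x,\delta u_{n+1})\ge c|\delta x|^2$, which holds for $u_N=g$. By (H2)(i), $u_{n+1}$ is then $C$-Lipschitz. The pair $(\delta\Xc,\delta\Yc)$ is affine in $\Delta W$, so its product with $\delta\Rc$ involves only $\Pi\delta\Rc$. By \eqref{discrete} with $p=0$ and by (H2)(i), for all $\theta,\theta'$,
\begin{equation}\label{general}
\begin{aligned}
cE|\delta\Xc|^2&\le Eq_{n+1}(\delta\Xc,\delta\Yc+\delta\Rc)\\
&\le q_n(\delta x,\delta y)-\tfrac\nu2h|\delta\theta|^2-\nu E|\delta\Rc|^2+C|\delta\theta|\,\|\Pi\delta\Rc\|_{L^2}.
\end{aligned}
\end{equation}
When $\delta x=0$, this gives
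\begin{equation}\label{inj}
h|\delta\theta|\le C\|\Pi\delta\Rc\|_{L^2}.
\end{equation}
The map $(y,z)\mapsto\Pi\Rc(x,y,z)$ is continuous between two spaces of dimension $k(1+m)$. By \eqref{inj} it is injective and has closed range. By invariance of domain its range is open. So it is a bijection, and this defines $u_n$ and $v_n$.

For $\theta=\theta_n(x)$ and $\theta'=\theta_n(x')$, the last term of \eqref{general} vanishes. This proves (b). Moreover,
\[
cE|\delta\Xc|^2\ge c|\delta x+h\delta b|^2\ge c|\delta x|^2-\tfrac\nu2h|\delta\theta|^2 .
\]
Hence \eqref{general} gives $q_n(\delta x,\delta u_n)\ge c|\delta x|^2$, which closes the induction. It also gives $\frac\nu2h|\delta\theta|^2\le q_n(\delta x,\delta u_n)\le C|\delta x|^2$. This proves (a).

The recursion $X_{n+1}=\Xc_n(\theta_n(X_n))$ defines a square integrable solution of \eqref{scheme}. Conversely, if a solution satisfies $Y_{n+1}=u_{n+1}(X_{n+1})$, then conditioning on $\Fc_{t_n}$ shows that $\Theta_n=\theta_n(X_n)$. This gives uniqueness.

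\textbf{Third step: growth.} Use \eqref{discrete} with $\theta'=0$ and $p=(b,\sigma,f)(t_n,0)$. Since $\Pi\Rc=0$ at $\Theta_n$, we get $E_nq_{n+1}(X_{n+1},Y_{n+1})\le q_n(X_n,Y_n)+Ch_n$. By (H2)(ii), $q_T(x,g(x))\ge-C$. Starting the scheme from $X_n=0$ and summing, we find
\[
-C\le q_n(0,u_n(0))\le-\nu|u_n(0)|^2 .
\]
Therefore $|u_n(x)|\le C(1+|x|)$.

Now let $\theta=\theta_n(x)$ and $\sigma=\sigma(t_n,\theta)$. Apply (a) for $u_{n+1}$ to the points $\Xc$ and $E\Xc$, whose difference is $\sigma\Delta W$. We have $u_{n+1}(\Xc)-u_{n+1}(E\Xc)=z\Delta W+\tilde r$, with $E[\tilde r\Delta W^*]=0$. Taking expectations gives $0\le hq_{n+1}(\sigma,z)+Eq_{n+1}(0,\tilde r)$. By (H2)(i),
\begin{equation}\label{cone}
q_{n+1}(\sigma,z)\ge0 .
\end{equation}
Let $\sigma^\circ=\sigma(t_n,x,y,0)$. Condition (H2)(iii) with $\theta'=(x,y,0)$ reads $q_n(\sigma-\sigma^\circ,z)\le-\nu|z|^2$. Together with \eqref{cone}, it yields
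\[
0\le-(\nu-Ch)|z|^2+C|\sigma^\circ|\big(|z|+|\sigma^\circ|\big).
\]
So $|z|\le C|\sigma^\circ|\le C(1+|x|)$, which proves (c).

\textbf{Fourth step: smooth data.} If the data and $u_{n+1}$ are $C^1$, then $\Pi\Rc$ is $C^1$ in $\theta$. Its derivative in $(y,z)$ is invertible by \eqref{inj}. By the implicit function theorem, $u_n$ and $v_n$ are $C^1$. Finally, data mollified at scale $\varepsilon$ are uniformly within $K\varepsilon$ of the original data. Since $\Pi\Rc^\varepsilon(\theta^\varepsilon_n(x))=0$, \eqref{inj} gives
\[
h|\theta_n^\varepsilon(x)-\theta_n(x)|\le C\big\|(\Rc-\Rc^\varepsilon)(\theta^\varepsilon_n(x))\big\|_{L^2}\le C\big(\varepsilon+\sup|u^\varepsilon_{n+1}-u_{n+1}|\big).
\]
Backward induction proves (d). \qed

\end{document}
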